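\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\TO}{\Rrightarrow}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\lc}{\mathsf{lc}}
\newcommand{\rc}{\mathsf{rc}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\FA}{\mathbf{FreydAct}(\J)}
\newcommand{\FB}{\mathbf{FreydBicat}(\J)}

\title{Effectful Structure One Variable at a Time:\\
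Freyd Actions and Freyd Bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model of call-by-value computation can be presented by a premonoidal
structure on computations, or by letting values act on computations from both
sides. Paquet and Saville showed that the two presentations remain equivalent
for bicategories. Their proof constructs functors in both directions and checks
the axioms on each side in turn.

We give a simpler proof. Both presentations extend the monoidal structure of
values to computations in one argument at a time, and they differ only in
whether the other arguments vary or are held fixed. A single proposition about
such extensions, in which no monoidal structure appears, shows that restriction
is fully faithful and surjective on objects. We also make explicit three
conventions that the original argument needs, and show by a finite example that
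none can be omitted.
\end{abstract}

\section{Introduction}

Two programs with side effects cannot usually be run in either order, but a
value can be moved past any program that does not depend on it. Models of
call-by-value languages record this asymmetry in their tensor product. Any
number of values may be tensored together, and at most one of them may be
replaced by an effectful computation.

There are two ways to turn this into a definition. One can tensor a computation
with \emph{objects} only, and then ask that it commute with values. Or one can
take the tensor of a computation with a \emph{value} as primitive. This paper
gives a short account of why the two agree when the models are bicategories.

\subsection{Freyd structure and actions}

The first approach leads to premonoidal categories \cite{PR} and Freyd
categories \cite{LPT}. The second leads to actions of a monoidal category, and
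for categories the two are known to coincide (see \emph{e.g.}~\cite{Levy}).

Paquet and Saville \cite{PS} introduced the 2-dimensional notions, \emph{Freyd
bicategories} and \emph{Freyd actions}. Examples include the Kleisli
bicategories of bistrong pseudomonads \cite{PS2}. Their main theorem
\cite[Theorem~23]{PS} is an equivalence of categories
\[
  \FA \simeq \FB
\]
for every identity-on-objects pseudofunctor $\J:\V\to\B$ out of a monoidal
bicategory. The proof in \cite[Appendix~B]{PS} builds each structure from the
other, writes down the three-variable associators of the actions, extends both
constructions to morphisms, and exhibits two natural isomorphisms. Many of the
verifications are only outlined there. The authors refer to a longer version,
which we have not consulted.

\subsection{Bifunctor theorems}

A functor of two variables is determined by its restrictions to each variable,
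and these need only commute with one another \cite[\S II.3]{ML}. In two
dimensions the commutation becomes a 2-cell. The resulting data are the
quasi-functors of Gray \cite{Gray}, which are closely related to the cubical
functors of \cite{GPS}. Faul, Manuell and Siqueira \cite{FMS} prove a general
bifunctor theorem of this kind.

The work nearest to ours in method is that of Femi\'c \cite{Femic}. She
recognized quasi-functors in premonoidal structure, and used a bifunctor
theorem to compare purely central premonoidal double categories with monoidal
ones. In a Freyd bicategory only the values need be central, so we require a
version of the bifunctor theorem relative to $\J$.

\subsection{Bicategorical notation}\label{sec:notation}

We write $\circ$ for horizontal and $\cdot$ for vertical composition. A
\emph{transformation} $t:F\To G$ is an oplax one, with 2-cells
$\bar t_b:t_{B'}\circ Fb\To Gb\circ t_B$ for $b:B\to B'$. It is
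\emph{pseudonatural} if these are invertible, and an \emph{icon} \cite{Lack} if
its 1-cell components are identities. Icons $\gamma:F\To F'$ and
$\delta:G\To G'$ \emph{intertwine} $t:F\To G$ and $t':F'\To G'$ if
$\delta\circ t=t'\circ\gamma$. That is, $t$ and $t'$ have the same components
and
\[
  (\delta_b\circ t_B)\cdot\bar t_b=\bar t'_b\cdot(t_{B'}\circ\gamma_b).
\]

A monoidal bicategory (\emph{e.g.}~\cite{Stay}) has a tensor pseudofunctor
$\otimes$, a unit $I$, pseudonatural adjoint equivalences $\alpha,\lambda,\rho$,
and invertible modifications
\begin{align*}
 \pp&:(A\otimes\alpha)\circ\alpha\circ(\alpha\otimes D)\TO\alpha\circ\alpha,
 &\mm&:(A\otimes\lambda)\circ\alpha\TO\rho\otimes B,\\
 \lf&:\lambda\otimes B\TO\lambda\circ\alpha,
 &\rr&:\rho\TO(A\otimes\rho)\circ\alpha.
\end{align*}
All we use about its axioms is their form. They equate pastings of these
modifications, pseudonaturality 2-cells and constraints of $\otimes$, possibly
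tensored with objects.

\paragraph{Coherence.}
We use the coherence theorems for bicategories and pseudofunctors
\cite{Gurski}. The first lets us omit the associators and unitors of
composition. The second says that, for a pseudofunctor $H$, all 2-cells
$Hu_n\circ\dots\circ Hu_1\To H(u_n\circ\dots\circ u_1)$ formally built from its
compositors $\phi$, unitors $\psi$ and their inverses are equal. An object in
the place of a 1-cell denotes its identity, and in such expressions we identify
$H(\Id)$ with $\Id$ along $\psi$. Coherence for monoidal bicategories is not
needed.

\subsection{Contributions and outline}

We prove the correspondence (Theorem~\ref{thm:main}) for arbitrary $\V$, $\B$
and $\J$, using no result of \cite{PS}. The proof rests on two observations.
First, everything can be tested in one variable at a time
(Section~\ref{sec:two}). Second, an equation that involves only values is
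inherited from $\V$. Together they give Proposition~\ref{prop:restrict} in
Section~\ref{sec:ext}, which applies uniformly to the two tensors, five
transformations and ten modification conditions of a Freyd action. In
Section~\ref{sec:freyd} we recall the definitions and deduce the theorem. We
construct only one functor, and we never write out a three-variable associator
or a coherence axiom.

The definitions printed in \cite{PS} must be made precise at three points,
listed in Section~\ref{sec:conventions}. The constructions in the original
proof need the same three conventions, and Appendix~\ref{app} shows that the
theorem is false if any one is dropped.

\section{Pseudofunctors of two variables}\label{sec:two}

Let $H:\Pc\times\D\to\E$ be a pseudofunctor, and put $H_X=H(X,-)$ and
$H^B=H(-,B)$. For $f:X\to X'$ in $\Pc$ and $b:B\to B'$ in $\D$, two compositors
give the \emph{interchanger}
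\[
  H(f,B')\circ H(X,b)\;\cong\;H(f,b)\;\cong\;H(X',b)\circ H(f,B),
\]
which is natural in $f$ and $b$. It makes the 1-cells $H(f,B)$ into a
pseudonatural transformation $H_f:H_X\To H_{X'}$. As $B$ varies, the structure
of the $H^B$ gives modifications
\begin{equation}\label{eq:mods}
  H^B\sigma:H_f\TO H_g\quad(\sigma:f\To g),\qquad
  \phi:H_{f'}\circ H_f\TO H_{f'\circ f},\qquad
  \psi:\mathrm{id}\TO H_{\Id_X}.
\end{equation}
Each law asserted here is an instance of naturality or of coherence for $H$.

The next lemma is a form of the known bifunctor theorem (\emph{cf.}~\cite{Gray,FMS}),
and the formula in part~(iii) is also the one used for the left action in
\cite{PS}. We include the proof, since it is the only calculation we need.

\begin{lemma}\label{lem:two}
Let $H,K:\Pc\times\D\to\E$ be pseudofunctors.
\begin{enumerate}[label=(\roman*)]
\item Transformations $t:H\To K$ correspond bijectively, by restriction, to
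families of transformations $t_X:H_X\To K_X$ and $t^B:H^B\To K^B$ with common
components such that, for each $f$, the 2-cells $\bar t^B_f$ form a
modification
\begin{equation}\label{eq:cube}
  t_f:\;t_{X'}\circ H_f\TO K_f\circ t_X .
\end{equation}
Moreover $t$ is pseudonatural, or an icon, just when all $t_X$ and $t^B$ are.
\item A family of 2-cells between the components of two transformations
$H\To K$ is a modification if and only if it is one in each variable separately.
\item Suppose given pseudofunctors $G_X:\D\to\E$ and $G^B:\Pc\to\E$ with
$G_XB=G^BX$, and pseudonatural transformations $G_f:G_X\To G_{X'}$ with
components $G^Bf$, for which the families \eqref{eq:mods} are modifications.
Then there is a pseudofunctor $H$ with $H_X=G_X$, together with invertible
icons $H^B\cong G^B$ whose components form modifications $H_f\cong G_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We abbreviate composites of one-variable 1-cells by strings, so that $b\,f$
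stands for $H(X',b)\circ H(f,B)$. If we identify $H(f,b)$ with $b\,f$, then by
coherence the compositor of $H$ becomes
\begin{equation}\label{eq:comp}
  b'\,f'\,b\,f\;\To\;b'\,b\,f'\,f\;\To\;(b'\circ b)\,(f'\circ f),
\end{equation}
an interchanger followed by one-variable compositors. The same holds for $K$.

(i) The 2-cells of the $t_X$ and $t^B$ can be pasted along any string. The
modification axiom for \eqref{eq:cube} says that the pastings along $f\,b$ and
$b\,f$ correspond under the interchangers of $H$ and $K$. If the families come
from $t$, its composition law identifies both pastings with $\bar t_{f,b}$. So
the axiom holds, and $t$ is determined.

Conversely, define $\bar t_{f,b}$ to be the pasting along $b\,f$. This is
natural in $(f,b)$, and invertible if its two factors are. By the one-variable
unit laws it restricts to the given families and satisfies the unit law.
Pasting commutes with the first arrow of \eqref{eq:comp} by \eqref{eq:cube},
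and with the second by the one-variable composition laws. This is the
composition law for $t$.

(ii) The modification axiom at $(f,b)$ is obtained by pasting the axioms at
$(f,B)$ and $(X',b)$.

(iii) Now read strings in $G$, and call the 2-cells $f\,b\To b\,f$ of $G_f$
\emph{crossings}. The hypotheses say that crossings are natural in $f$ and $b$,
and that compositors and unitors in either variable can be moved through a
crossing. Put $H(f,b)=b\,f$, and similarly on 2-cells. Take \eqref{eq:comp},
which is natural, as the compositor, and $\psi\circ\psi$ as the unitor.

In the associativity axiom, move the one-variable compositors after all the
crossings. Both sides become
\[
 b''f''\,b'f'\,b\,f\;\To\;b''b'\,f''\,b\,f'f\;\To\;b''b'b\,f''f'f
 \;\To\;(b''\circ b'\circ b)\,(f''\circ f'\circ f),
\]
where the first arrow consists of two disjoint crossings, whose order is
immaterial. In each unit axiom, moving the unitor through the crossing leaves
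the unit axioms of the one-variable pseudofunctors.

The same move shows that the isomorphisms $H(X,b)\cong G_Xb$ and
$H(f,B)\cong G^Bf$ given by unitors are icons. It also shows that they turn the
two compositors defining the interchanger of $H$ into the crossing and the
identity, respectively. Hence they carry $H_f$ to $G_f$. Finally, replace each
1-cell $H(\Id_X,b)$ by the isomorphic $G_Xb$, and conjugate the structure of
$H$ accordingly. Then $H_X=G_X$.
\end{proof}

\section{Extensions}\label{sec:ext}

Fix an identity-on-objects pseudofunctor $\J:\V\to\B$, and call the 1-cells of
$\V$ \emph{values}. In this section $\V$ need not be monoidal.

\subsection{Pure cells}

Most of the compatibility laws in \cite{PS} say that a 2-cell of $\B$ is the
image of one in $\V$, up to given isomorphisms on its boundary. We begin by
naming this relation.

\begin{definition}
A \emph{pure} 1-cell \emph{over} a value $g$ is a 1-cell $u$ of $\B$ with an
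invertible 2-cell $\iota_u:u\To\J g$. If $u,v$ are pure over $g,h$, then
$\tau:u\To v$ \emph{lies over} $\sigma:g\To h$ when
$\iota_v\cdot\tau=\J\sigma\cdot\iota_u$.
\end{definition}

We regard $\J g$ as pure over $g$ via the identity. Identities and composites
of pure 1-cells are pure via the unitors and compositors of $\J$.

\begin{definition}
Let $\Pc$ be a bicategory of \emph{parameters}, and $T,S:\Pc\times\V\to\V$
pseudofunctors.
\begin{enumerate}
\item An \emph{extension} of $T$ is a pseudofunctor $\hat T:\Pc\times\B\to\B$
with an invertible icon $\theta:\hat T\circ(\Pc\times\J)\To\J\circ T$. If $u$
is pure over $g$, we regard $\hat T(f,u)$ as pure over $T(f,g)$ via
$\theta_{f,g}\cdot\hat T(f,\iota_u)$. A \emph{morphism} of extensions is an
icon $\gamma:\hat T\To\hat T'$ with
$\theta'_{f,g}\cdot\gamma_{f,\J g}=\theta_{f,g}$.
\item Given $\hat T$ and $\hat S$, an \emph{extension} of a pseudonatural
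$t:T\To S$ is a pseudonatural $\hat t:\hat T\To\hat S$ whose components are
pure over those of $t$, and whose 2-cell at $(f,\J g)$ lies over
$\bar t_{f,g}$.
\item Given $\hat s$ and $\hat t$, a modification $\mu:s\TO t$ \emph{lifts} if
the 2-cells over its components form a modification $\hat s\TO\hat t$.
\end{enumerate}
Taking $\Pc$ terminal gives the corresponding notions in one variable.
\end{definition}

\begin{lemma}\label{lem:pure}
\begin{enumerate}[label=(\roman*)]
\item Between given pure 1-cells there is exactly one 2-cell over each
$\sigma$, and a pasting of such 2-cells lies over the corresponding pasting in
$\V$. Hence two parallel pastings are equal whenever the pastings beneath them
are.
\item At pure arguments, the action of $\hat T$ on such 2-cells, its
compositors and unitors, and the 2-cells of $\hat t$ all lie over their
counterparts for $T$ and $t$. The components of a morphism $\gamma$ at pure
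arguments lie over identities.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The 2-cell is $\iota_v^{-1}\cdot\J\sigma\cdot\iota_u$. This formula
respects vertical composition because $\J$ is locally a functor, and horizontal
composition because its compositor is natural.

(ii) For arguments in the image of $\J$, these are the icon axioms for $\theta$
and the conditions on $\hat t$ and $\gamma$. The general case follows by
naturality with respect to the $\iota_u$.
\end{proof}

By the lemma, extensions are closed under substitution, composition and
whiskering, and the modifications that lift are closed under pasting and
inversion.

We may replace the components of $\hat t$ by any other pure 1-cells over the
same values, by conjugating with the 2-cells over identities. This does not
affect which modifications lift. \emph{We identify extensions of $t$ related in
this way}, and use the representative with components $\J t_{X,B}$ when
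speaking of intertwining.

\subsection{Pointwise extensions}

We can also extend separately at each value of the parameter.

\begin{definition}
A \emph{pointwise extension} of $T:\Pc\times\V\to\V$ consists of extensions
$\hat T_X$ of the $T_X$ and $\hat T_f:\hat T_X\To\hat T_{X'}$ of the $T_f$,
such that the modifications \eqref{eq:mods} for $T$ lift. A \emph{morphism} is
a family of morphisms of extensions $\gamma_X:\hat T_X\To\hat T'_X$ that
intertwine each $\hat T_f$ with $\hat T'_f$.
\end{definition}

Nothing is lost in this description. By Lemma~\ref{lem:two}, all that is
missing is the dependence on the parameter at a fixed object $B$, and that is
dictated by $\V$.

\begin{proposition}\label{prop:restrict}
\begin{enumerate}[label=(\roman*)]
\item Restriction, from extensions of $T$ to pointwise extensions of $T$, is
fully faithful and surjective on objects.
\item Given extensions $\hat T$ and $\hat S$, restriction is a bijection from
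extensions of $t:T\To S$ to families of extensions $\hat t_X$ of the $t_X$ for
which every modification $t_f$ of \eqref{eq:cube} lifts.
\item A modification lifts if and only if it lifts at each fixed parameter $X$.
Likewise, morphisms of extensions intertwine two extensions of $t$ if and only
if they do so at each $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:two}(i), the icon $\theta$ of an extension amounts to
invertible icons
\[
  \theta_X:\hat T_X\circ\J\To\J\circ T_X,\qquad
  \theta^B:\hat T^B\To\J\circ T^B
\]
satisfying \eqref{eq:cube}. Here \eqref{eq:cube} says that the interchanger of
$\hat T$ at $(f,\J g)$ lies over that of $T$ at $(f,g)$, which means that
$\hat T_f$ extends $T_f$. The modifications \eqref{eq:mods} for $\hat T$ lie
over those for $T$ by Lemma~\ref{lem:pure}(ii). So the restriction is a
pointwise extension.

Given a pointwise extension, apply Lemma~\ref{lem:two}(iii) to $G_X=\hat T_X$,
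$G^B=\J\circ T^B$ and $G_f=\hat T_f$. Its hypothesis is exactly that
\eqref{eq:mods} lifts. We obtain a pseudofunctor with the required restriction,
and icons $\theta^B$. Since $\hat T_f$ extends $T_f$, these combine with the
given $\theta_X$ into an icon $\theta$.

By Lemma~\ref{lem:two}(i) again, a morphism $\gamma$ amounts to morphisms of
extensions $\gamma_X$ and icons $\gamma^B$ with
$\theta'^B\cdot\gamma^B=\theta^B$, subject to \eqref{eq:cube}. The equation
determines $\gamma^B$, and \eqref{eq:cube} then says that the $\gamma_X$
intertwine $\hat T_f$ and $\hat T'_f$.

(ii) A pseudonatural $\hat t$ with components $\J t_{X,B}$ extends $t$ just
when the icons $\theta$ of $\hat T$ and $\hat S$ intertwine
$\hat t\circ(\Pc\times\J)$ and $\J\circ t$. This is an equality of
transformations, so by Lemma~\ref{lem:two}(i) it can be tested in each
variable. For fixed $X$ it says that $\hat t_X$ extends $t_X$. For fixed $B$ it
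defines $\hat t^B$, as the conjugate of $\J\circ t^B$ by the icons $\theta^B$.
The only remaining condition is \eqref{eq:cube}. As the 2-cells of $\hat t^B$
lie over those of $t^B$, it says that $t_f$ lifts.

(iii) Both properties can be tested in each variable, by Lemma~\ref{lem:two}.
For fixed $B$ they hold by Lemma~\ref{lem:pure}: the first equation lies over
the modification axiom in $\V$, and both sides of the second lie over
$\bar t_{f,B}$.
\end{proof}

\section{Freyd actions and Freyd bicategories}\label{sec:freyd}

From now on $\V$ is monoidal. A \emph{word} is a bracketed tensor of distinct
variables and copies of $I$. If we declare one variable \emph{active} and treat
the others as parameters, a word becomes a pseudofunctor $\V^n\times\V\to\V$.
So Section~\ref{sec:ext} applies to all of the monoidal structure, once for
each choice of active variable. We use this language to recall the definitions
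of \cite{PS}.

Those definitions ask for pseudonatural \emph{adjoint} equivalences, with
components $\J\alpha$, $\J\lambda$ or $\J\rho$. These components are
equivalences, so the adjoint data can always be supplied, by taking mates. No
axiom or morphism depends on the choice. Forgetting it is therefore fully
faithful and surjective on objects, for both categories below, and we omit it.

\subsection{Freyd actions}

A \emph{left action} is a pseudofunctor $\lact:\V\times\B\to\B$ with structure
of the same shape as $\lambda,\alpha,\pp,\mm,\lf$, subject to the same
equations, where the last variable now ranges over $\B$. A \emph{right action}
$\ract:\B\times\V\to\B$ likewise has $\rho,\alpha,\pp,\mm,\rr$, with the first
variable in $\B$.

\begin{definition}[{\cite[Definitions 19--22]{PS}}]
A \emph{Freyd action} on $\J$ consists of a left action, a right action, icons
$\theta,\zeta$, and a pseudonatural transformation
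$\kappa:(X\lact B)\ract Z\to X\lact(B\ract Z)$, such that:
\begin{enumerate}[label=(A\arabic*)]
\item $(\lact,\theta)$ and $(\ract,\zeta)$ extend $\otimes$, with the second
and the first variable active, respectively. By substitution they extend every
word, for every active variable.
\item The two unitors, the two associators and $\kappa$ have components
$\J\lambda$, $\J\rho$, $\J\alpha$. They extend $\lambda$, $\rho$, and $\alpha$
with each of its three variables active.
\item The six modifications of the actions lie over their namesakes in $\V$.
In addition, at fixed parameters, $\lf$ lifts with its first variable active,
$\rr$ with its second, and $\pp$ with its second and with its third.
\end{enumerate}
A morphism in $\FA$ is a pair of morphisms of extensions
$\vartheta:\lact\To\lact'$ and $\chi:\ract\To\ract'$ whose induced icons on
words intertwine the five transformations and commute with the six
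modifications.
\end{definition}

The four lifting conditions in (A3) are the equations of
\cite[Appendix~A]{PS}. In each of them, the source and target are extended by
whiskering and composing the transformations in (A2).

\subsection{Freyd bicategories}

A \emph{binoidal} structure on $\B$ consists of pseudofunctors $A\rtimes-$ and
$-\ltimes B$ with $A\rtimes B=A\ltimes B$. A \emph{central} 1-cell $u:A\to A'$
comes with pseudonatural \emph{witnesses}
\[
  \lc^u:A\rtimes-\To A'\rtimes-,\qquad \rc^u:-\ltimes A\To-\ltimes A',
\]
whose components are $u\ltimes B$ and $B\rtimes u$. A 2-cell $\tau$ between
central 1-cells is \emph{central} if $\tau\ltimes B$ and $B\rtimes\tau$ are
modifications in $B$. Central cells form a bicategory, the \emph{centre}.

A \emph{premonoidal} structure adds a unit, central equivalences
$\alpha,\lambda,\rho$ that are pseudonatural in each variable separately, and
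invertible central 2-cells $\pp,\mm,\lf,\rr$. These 2-cells must satisfy the
equations of a monoidal bicategory and be modifications in each variable
separately, where an edge $u\ltimes-$ or $-\rtimes u$ is read as $\lc^u$ or
$\rc^u$.

\begin{definition}[{\cite[Definitions 14--16]{PS}}]
A \emph{Freyd bicategory} on $\J$ is a premonoidal structure on $\B$, with the
same unit and tensor of objects as $\V$, together with icons $\theta^A,\zeta^A$
and a factorization $f\mapsto(\J f,\lc^f,\rc^f)$ of $\J$ through the centre,
such that:
\begin{enumerate}[label=(F\arabic*)]
\item $(A\rtimes-,\theta^A)$ and $(-\ltimes A,\zeta^A)$ extend $A\otimes-$ and
$-\otimes A$, while $\lc^f$ and $\rc^f$ extend $f\otimes-$ and $-\otimes f$.
\item The structural 1-cells are $\J\lambda,\J\rho,\J\alpha$, with the
witnesses given by the factorization, and the five families of one-variable
structural transformations extend those of $\V$. For each value $f$ and each
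row below, the 2-cells $\bar\alpha$ at $\J f$ form a modification
$\alpha\circ s\TO s'\circ\alpha$ in the variable marked $-$:
\begin{equation}\label{eq:six}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 \text{arguments of }\alpha & s & s'\\ \hline
 (f,Y,-) & \lc^{f\otimes Y} & \lc^f_{Y\rtimes-}\\
 (X,f,-) & \lc^{X\otimes f} & X\rtimes\lc^f\\
 (-,f,Z) & \rc^f\ltimes Z & \rc^{f\otimes Z}\\
 (-,Y,f) & \rc^f_{-\ltimes Y} & \rc^{Y\otimes f}\\
 (f,-,Z) & \lc^f\ltimes Z & \lc^f_{-\ltimes Z}\\
 (X,-,f) & \rc^f_{X\rtimes-} & X\rtimes\rc^f
\end{array}
\end{equation}
\item The 2-cells $\pp,\mm,\lf,\rr$ lie over their namesakes in $\V$.
\end{enumerate}
A morphism in $\FB$ consists of morphisms of extensions
$\vartheta^A:A\rtimes-\To A\rtimes'-$ and $\chi^A:-\ltimes A\To-\ltimes'A$ that
intertwine the witnesses and the structural transformations, and commute with
$\pp,\mm,\lf,\rr$.
\end{definition}

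In \cite{PS} the first four rows of \eqref{eq:six} take a different form. There
the witnesses of $u\ltimes Y$ and $X\rtimes u$, for central $u$, are
\emph{defined} as the unique solutions of the corresponding four equations, and
the factorization is required to be binoidal. This asks that the components of
$\zeta$ and $\theta$ be central. Equivalently, the witnesses of $f\otimes Y$
and $X\otimes f$, conjugated by $\zeta$ and $\theta$, solve those equations,
which is what the four rows say.

For the rest, the condition on $\lc^f,\rc^f$ in (F1) is axiom~3 of
\cite[Definition~16]{PS}, and the fifth row is axiom~2. The conditions of lying
over $\V$ in (F2) and (F3) are the equations of \cite[Figure~4]{PS}.

\subsection{Three conventions}\label{sec:conventions}

We have been more explicit than \cite{PS} in the following places.
\begin{enumerate}[label=(C\arabic*)]
\item Axiom~2 is displayed there only for $\lc$. We include its mirror image,
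the sixth row of \eqref{eq:six}.
\item The description of morphisms in $\FB$ does not mention the witnesses. We
ask that they be preserved.
\item The icons of a premonoidal pseudofunctor are invertible there, while
those of a morphism of actions need not be. We make the same choice for the
morphisms of both categories. Either choice is allowed.
\end{enumerate}
We take these to be the intended readings, since the proof in
\cite[Appendix~B]{PS} depends on them. By Lemma~\ref{lem:two}(i), the $\kappa$
constructed there is pseudonatural only under (C1), and the 2-cells assigned to
a morphism of Freyd bicategories form icons only under (C2). The functor in the
other direction simply restricts icons, and so needs (C3).

\subsection{The correspondence}

We first remove what is redundant in the two definitions. That the structural
2-cells are forced, and inherit their axioms from $\V$, is already observed in
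\cite[Appendix~B.1]{PS}.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}[label=(\roman*)]
\item A binoidal structure with icons and a factorization satisfying (F1) is
the same as a pair of pointwise extensions of $\otimes$, one for each active
variable.
\item Data as in (A1) and (A2) underlie a Freyd action if and only if
$\pp,\mm,\lf,\rr$ lift at fixed parameters, for each of the ten choices of
modification and active variable. The Freyd action is then unique. The same
holds for (F1), (F2) and Freyd bicategories.
\item In both categories, the condition that morphisms commute with
$\pp,\mm,\lf,\rr$ is automatic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A factorization of $\J$ is a choice of witnesses for which the 2-cells
$\J\sigma$ and the compositors and unitors of $\J$ are central. For $\lc$, this
says that the 2-cell images, compositors and unitors of the pseudofunctors
$\J(-)\ltimes B$ are modifications in $B$. They lie over the families
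\eqref{eq:mods} for $\otimes$, because $\zeta^B$ is an icon. So the condition
is that these families lift. Every extension of $f\otimes-$ has exactly one
representative with components $\J f\ltimes B$, so the data agree too. The case
of $\rc$ is symmetric.

(ii) The structural 2-cells must be those over $\pp,\mm,\lf,\rr$. By
Lemma~\ref{lem:pure} they are invertible and satisfy the coherence equations,
since each equation lies over the same equation in $\V$. In the premonoidal
case they are also central. Indeed they are composites of 2-cells $\J\sigma$,
compositors of $\J$, components of $\theta$ and $\zeta$, and inverses of these.
The first two kinds are central by the factorization, and the third by the
first four rows of \eqref{eq:six}. What remains is the modification axioms,
which are the ten lifting conditions. Six of these are stated with varying
parameters in a Freyd action, but by Proposition~\ref{prop:restrict}(iii) this
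makes no difference.

(iii) At pure 1-cells, $\vartheta$ and $\chi$ lie over identities. So both
sides of each equation lie over the same component of $\pp$, $\mm$, $\lf$ or
$\rr$.
\end{proof}

The two definitions now match layer by layer.

\begin{theorem}[{\cite[Theorem 23]{PS}}]\label{thm:main}
Let $\V$ be a monoidal bicategory and $\J:\V\to\B$ an identity-on-objects
pseudofunctor. Fixing the parameters defines a functor $\FA\to\FB$ that is
fully faithful and surjective on objects, and hence an equivalence. This holds
whether the icons in morphisms are arbitrary or are required to be invertible.
\end{theorem}

\begin{proof}
\emph{Tensors.} By Proposition~\ref{prop:restrict}(i) and
Lemma~\ref{lem:reduce}(i), the assignment
\[
  A\rtimes-=A\lact-,\qquad -\ltimes A=-\ract A,\qquad
  \lc^f=f\lact-,\qquad \rc^f=-\ract f
\]
maps the data in (A1) onto the data in (F1). Fix a choice of (A1) and its
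image. We show that the ways of completing the two correspond bijectively.

\emph{Transformations.} At fixed parameters, an extended word is the
corresponding composite of $\rtimes$ and $\ltimes$. So by
Proposition~\ref{prop:restrict}(ii), the five extensions in (A2) correspond to
the five families of extensions in (F2), subject to the lifting of every $t_f$.
For $\lambda$ and $\rho$ there are no parameters, and nothing to check.

For $t=\alpha$ the parameters form $\V\times\V$. The 1-cells $h$ of
$\V\times\V$ for which $t_h$ lifts are closed under composition and
isomorphism. This is because the composition and naturality laws of $\alpha$
express the new modification as a pasting of the given ones with modifications
\eqref{eq:mods} and their inverses, which lift. Since
$(f,g)\cong(\Id,g)\circ(f,\Id)$, it suffices to put a value $f$ in one
parameter. With three choices of active variable, this leaves six conditions.

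The compositor of a composite pseudofunctor is the outer compositor followed by
the image of the inner one. Hence the interchanger of $f$ with the active
variable in an extended word is that of the tensor at which the two meet,
whiskered by the rest of the word. For instance, $(f\lact-)\ract Z$ gives
$\lc^f\ltimes Z$, and $f\lact(-\ract Z)$ gives $\lc^f_{-\ltimes Z}$. For the
source and target of $\alpha$ this rule gives the columns $s$ and $s'$ of
\eqref{eq:six}. So the six conditions are its six rows, and (A2) corresponds
bijectively to (F2).

\emph{Modifications.} Fix the parameters in an edge of $\pp$, $\mm$, $\lf$ or
$\rr$. If the structural 1-cell $u$ on that edge involves the active variable,
the edge becomes a whiskered transformation from (F2). Otherwise it is
$u\lact-$ or $-\ract u$, that is, $\lc^u$ or $\rc^u$. So the ten conditions of
Lemma~\ref{lem:reduce}(ii) are the same on both sides. Restriction is therefore
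well defined and surjective on objects.

\emph{Morphisms.} By Proposition~\ref{prop:restrict}(i), pairs
$(\vartheta,\chi)$ of morphisms of extensions correspond bijectively and
functorially to families $(\vartheta^A,\chi^A)$ that intertwine the witnesses.
By Proposition~\ref{prop:restrict}(iii), a pair intertwines the five
transformations just when its restriction does. By
Lemma~\ref{lem:reduce}(iii) there is no further condition, so restriction is
fully faithful. Finally, the morphisms with invertible icons are exactly the
isomorphisms, which a fully faithful functor preserves and reflects.
\end{proof}

\section{Conclusions}

\paragraph{Summary.}
A Freyd action extends the monoidal structure of $\V$ along $\J$ in each
variable, and a Freyd bicategory does so pointwise. The correspondence is then
an application of Proposition~\ref{prop:restrict}. This also explains the laws
\eqref{eq:six}: there is one for each way of placing a value and a computation
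among the three arguments of $\alpha$.

\paragraph{Perspectives.}
Proposition~\ref{prop:restrict} concerns arbitrary pseudofunctors,
transformations and modifications with one active variable. We expect it to be
useful for other structure in which each variable occurs once, such as
braidings and symmetries.

\appendix
\section{Necessity of the conventions in Section~\ref{sec:conventions}}
\label{app}

We give one $\J$ for which the two categories become inequivalent if any one of
(C1)--(C3) is dropped. The proof of Theorem~\ref{thm:main} does not depend on
this appendix.

Let $\{I,M,N\}$ be the monoid with unit $I$ in which $XY=X$ for $X\neq I$. Both
$\V$ and $\B$ have these objects, all their 1-cells are endomorphisms, and the
only 1-cell on $I$ is the identity.
\begin{itemize}
\item $\V$ is locally discrete and strict monoidal. Its 1-cells on $M$ and on
$N$ are the elements $v\in\mathbb{Z}/2$, composed and tensored by addition.
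\item The 1-cells of $\B$ on $M$ and on $N$ are triples
$(w,e,k)\in\mathbb{Z}/2\times\mathbb{Z}/2\times\{0,1\}$, composed by adding the
first two entries and multiplying the third. Identities are labelled $(0,0,1)$.
Each 1-cell has endo-2-cells $\{0,1,-1\}$, with both compositions given by
multiplication, and there are no other 2-cells.
\end{itemize}
Put $\J v=(v,0,1)$. Since $\V$ and $\B$ are finite, all the categories under
discussion have finitely many isomorphism classes.

For a function $c:\{I,M,N\}\to\mathbb{Z}/2$ define a structure $\mathcal{F}_c$
as follows. The 2-functors $A\rtimes-$ and $-\ltimes A$ multiply objects and
keep all labels. The structural cells, the icons and the 2-cells of $\lc$ are
identities. For a value $v$ and a 1-cell $b=(w,e,k)$ on $B$, set
\[
  \rc^v_b=(-1)^{c(B)\,v\,e}.
\]
This is multiplicative in $v$ and in $b$, and trivial when $v=0$ or $b$ is in
the image of $\J$. So every axiom is immediate except the rows of
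\eqref{eq:six} that involve $\rc$. The third row holds because the formula
ignores the object on which $v$ lives. The fourth holds because $BY=B$ unless
$B=I$, in which case $e=0$. The sixth says that $c(XB)=c(B)$ for $B\neq I$, so
it holds exactly when $c(M)=c(N)$.

\paragraph{Dropping (C1).}
The structures $\mathcal{F}_c$ with $c(M)\neq c(N)$ become objects. The sixth
row is invariant under isomorphism, which conjugates each transformation in it
by invertible icons. So there are now strictly more isomorphism classes than in
$\FB$, and hence, by Theorem~\ref{thm:main}, than in $\FA$.

\paragraph{Dropping (C2).}
The constant functions give Freyd bicategories $\mathcal{F}_0$ and
$\mathcal{F}_1$. They are not isomorphic in $\FB$, since intertwining $\rc$ at
$v=e=1$ would give $\chi^A_b=-\chi^A_b$ with $\chi^A_b$ invertible. But they
have the same premonoidal structure and icons, so without (C2) they become
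isomorphic. There are then strictly fewer isomorphism classes than in $\FA$.

\paragraph{Dropping (C3).}
Put $\vartheta^A_{(w,e,k)}=k$ for $A\neq I$, and let $\vartheta^I$ and all
$\chi^A$ be identities. This is an endomorphism of $\mathcal{F}_0$: the only
non-trivial condition is $\vartheta^{AB}_b=\vartheta^A_b\,\vartheta^B_b$, which
holds because $k^2=k$. It is not invertible. So with arbitrary icons neither
$\FB$ nor $\FA$ is a groupoid, whereas requiring invertibility on one side
alone makes that side a groupoid.

\end{document}
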